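\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{facts}[theorem]{Facts}
\numberwithin{equation}{section}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cP}{\mathcal P}
\newcommand{\R}{\mathbb R}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Translation Properties and Dual Product Formulas\\ for Continuous Association Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Voit proved that the hypergroup of a commutative continuous association scheme has a dual positive convolution on the support of its Plancherel measure, provided that the scheme has the translation property (T2). We show that this hypothesis is superfluous for hypergroups of at most quadratic growth, and that the theorem is false without it for cubic growth. We also extend the dual convolution to a larger set of characters, prove a noncommutative version, and show that the dual is a hypergroup in the compact commutative case.

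Four of the five open problems in Voit's paper are solved. In particular, (T2) is equivalent to the translation property (T1) together with unimodularity, and there are connected commutative schemes whose partition belongs to no scheme with (T2).
\end{abstract}

\section{Introduction}

This paper is about pointwise products of characters on hypergroups which come from association schemes. For a finite commutative association scheme, such a product is a convex combination of characters. This is the Krein condition; see \cite{BI}. Voit carried it over to infinite discrete schemes in \cite{V2}, and to the following topological setting in \cite{V}.

\begin{definition}\label{cas}
Let $X,D$ be second countable locally compact spaces. For $x\in X$ and $h\in D$ let $K_h(x,\cdot)$ be a compactly supported probability measure on $X$, and put $T_hg(x):=\int g(y)\,K_h(x,dy)$. Then $(X,D,K)$ is a \emph{continuous association scheme} (CAS) if:
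\begin{enumerate}
\item[(1)] $K_h(x,\cdot)$ is weakly continuous in $(x,h)$, and its support is continuous in $(x,h)$ for the Hausdorff topology.
\item[(2)] There is a continuous projection $\pi:X\times X\to D$ with $\supp K_h(x,\cdot)=\{y:\pi(x,y)=h\}$.
\item[(3)] $D$ is a hypergroup with identity $e$ and involution $h\mapsto\bar h$, such that $T_e$ is the identity and $T_hT_l=\int_D T_k\,d(\delta_h*\delta_l)(k)$.
\item[(4)] There is a Radon measure $\omega_X$ with support $X$ such that $\int T_hf\cdot g\,d\omega_X=\int f\cdot T_{\bar h}g\,d\omega_X$ for $f,g\in C_c(X)$.
\end{enumerate}
A CAS is called commutative, symmetric or unimodular if $D$ has this property.
\end{definition}

Write $\pi_x:=\pi(x,\cdot)$ and $f(h*l):=\int f\,d(\delta_h*\delta_l)$, and let $\omega_D$ be a left Haar measure of $D$. The two translation properties of \cite{V} require, for all $f\in C_c(D)$, $g\in C_c(X)$, $x,y\in X$ and $h\in D$, that
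\begin{align}
T_h(f\circ\pi_x)(y)&=f(\pi(x,y)*h),\tag{T1}\\
\int_D f(l)\,T_lg(x)\,d\omega_D(l)&=\int_X f(\pi(x,z))\,g(z)\,d\omega_X(z),\tag{T2}
\end{align}
where $\omega_X$ may be rescaled in (T2). A CAS with both properties is called \emph{strong}.

Let $D$ be commutative, with dual $\hat D$, and let $S\subset\hat D$ be the support of the Plancherel measure. The central result of \cite{V}, Theorem 6.9, says that under (T2) each product $\alpha\beta$ with $\alpha,\beta\in S$ is an average of characters in $S$. (All numbers refer to the arXiv version of \cite{V}.) Whether (T2) is needed is asked at the end of Section 6 there. Positive answers under other additional assumptions are given in \cite[Theorem 5.10]{V2} and \cite[Corollary 7.3]{V}.

To state our answer, let $F^n$ be the $n$-fold hypergroup product of a set $F\subset D$, and consider the growth condition
\begin{equation}\label{growth}
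\sum_{n\ge1}\frac{n}{\omega_D(F^n)}=\infty\qquad\text{for each compact neighborhood $F$ of $e$.}
\end{equation}
It holds if $\omega_D(F^n)=O(n^2)$ for each $F$.

\begin{theorem}\label{main}
\begin{enumerate}
\item[{\rm(1)}] Let $(X,D,K)$ be a commutative CAS which satisfies one of \eqref{growth}, {\rm(T1)}, {\rm(T2)}. Let $P$ be the set of all $\alpha\in\hat D$ for which $\alpha\circ\pi$ is a positive definite kernel. Then $P\supset S\cup\{{\bf1}\}$, and for $\alpha,\beta\in P$ there is a unique probability measure $\delta_\alpha\hat*\delta_\beta$ on $P$ with
$$\alpha(h)\beta(h)=\int_P\gamma(h)\,d(\delta_\alpha\hat*\delta_\beta)(\gamma)\qquad(h\in D).$$
This measure lives on $S$ as soon as one of $\alpha,\beta$ belongs to $S$.
\item[{\rm(2)}] There are discrete symmetric CAS of cubic growth with $S=\hat D$ which have a character whose square is not positive definite.
\end{enumerate}
\end{theorem}

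So two is the largest integer degree of growth for which Voit's theorem holds without (T2). We also prove the following results. The problems mentioned are those of \cite[Section 13]{V}.
\begin{enumerate}
\item[(1)] For every CAS, (T2) holds if and only if (T1) holds and $D$ is unimodular. This solves Problems 1 and 2. The implication from (T2) to (T1) was known for commutative and for discrete unimodular CAS \cite[Theorems 8.5 and 5.4]{V}.
\item[(2)] Every CAS with \eqref{growth} is strong. For compact CAS this was expected in \cite[Remark 8.7]{V}. It removes the word ``strong'' from the comparison theorem of Nakada \cite{Na}.
\item[(3)] Under (T1), the product theorem for positive definite functions needs neither commutativity nor unimodularity.
\item[(4)] The dual of a compact commutative CAS is a discrete hypergroup. The finiteness of the supports was left open in \cite[Theorem 6.11]{V}.
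\item[(5)] The geodesic spheres of $\mathbb H^3\times\R^m$, $m\ge1$, carry a commutative CAS, but none with (T2). This solves Problems 4 and 5.
\end{enumerate}
Problem 3 asks whether each discrete CAS is a generalized association scheme. We settle it only under additional assumptions such as \eqref{growth}.

Section 2 fixes the notation and introduces a family of measures $m_x$ on $X$. In Section 3 we show that (T1) holds exactly when these measures coincide, and Section 4 forces this by a Liouville theorem. Section 5 contains the product theorems. The counterexamples are constructed in Sections 6 and 7, and Section 8 lists what remains open.

\section{Hypergroups and continuous association schemes}

We use hypergroups in the sense of \cite{J}, \cite{BH}. A function $f\in C(D)$ is \emph{positive definite} if $\sum_{i,j}c_i\overline{c_j}\,f(h_i*\bar h_j)\ge0$ for all finite families $h_i\in D$, $c_i\in\mathbb C$. We put $f^-(h):=f(\bar h)$, use the same notation for measures, and write $\mu(f):=\int f\,d\mu$.

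\begin{facts}\label{hyp}
See \cite[Sections 5, 6 and 12]{J} and \cite[Section 2]{V}.
\begin{enumerate}
\item[(1)] A left Haar measure $\omega_D$ exists \cite{Ch}. It has full support, and $\omega_D^-$ is a right Haar measure. For $f\in C(D)$, $g\in C_c(D)$ and $a\in D$,
\begin{align*}
\int f(a*h)g(h)\,d\omega_D(h)&=\int f(h)g(\bar a*h)\,d\omega_D(h),\\
\int f(h*a)g(h)\,d\omega_D^-(h)&=\int f(h)g(h*\bar a)\,d\omega_D^-(h).
\end{align*}
The operators $\lambda(h)\xi:=\xi(\bar h*\cdot)$ are contractions of $L^2(D,\omega_D)$, and $\lambda(h)^*=\lambda(\bar h)$.
\item[(2)] We have $\omega_D=\Delta\,\omega_D^-$ with the continuous modular function $\Delta>0$. It satisfies $\Delta^-=1/\Delta$ and has the constant value $\Delta(h)\Delta(l)$ on $\supp(\delta_h*\delta_l)$. Unimodularity means $\Delta\equiv1$. Commutative hypergroups are unimodular.
\item[(3)] Let $D$ be commutative. Each bounded positive definite $f$ has the form $f=\check\mu:=\int\alpha\,d\mu(\alpha)$ for a unique $\mu\in M_b^+(\hat D)$. Moreover, $\supp\mu\subset S$ if and only if $f$ is a locally uniform limit of positive definite functions in $C_c(D)$; see \cite[2.8(3)]{V}.
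\end{enumerate}
\end{facts}

The measure $\sigma:=\Delta^{-1/2}\omega_D=\Delta^{1/2}\omega_D^-$ satisfies $\sigma^-=\sigma$. Applying the two formulas in \ref{hyp}(1) in turn, we obtain for $f\in C(D)$, $\phi\in C_c(D)$ and $a,b\in D$ that
\begin{equation}\label{shift}
\int f(h)\,\phi(\bar a*h*b)\,d\sigma(h)=\frac1{\sqrt{\Delta(a)\Delta(b)}}\int f(a*h*\bar b)\,\phi(h)\,d\sigma(h).
\end{equation}

From now on $(X,D,K)$ is a CAS.

\begin{facts}\label{casfacts}
See \cite[4.7, 4.8, 4.11]{V}. We have $\pi(y,x)=\overline{\pi(x,y)}$, and each $\pi_x$ is proper and onto. The union of the sets $\supp K_h(x,\cdot)$ is compact when $(x,h)$ runs through a compact set. Hence $T_hg(x)$ is defined and jointly continuous for all $g\in C(X)$. If $\nu\in M_b(D)$ has compact support, then $T_\nu:=\int T_h\,d\nu(h)$ maps $C_c(X)$ into itself.
\end{facts}

We say that continuous functions $f_n\ge0$ \emph{concentrate at} a point $p$ if $f_n(p)>0$ and their supports are compact and shrink to $p$. Then $\mu(f_nu)/\mu(f_n)\to u(p)$ for each continuous $u$ and each Radon measure $\mu$ with full support. If the $f_n$ concentrate at $e$, then the $f_n\circ\pi_x$ concentrate at $x$, because $\pi_x$ is proper and $\pi_x^{-1}(e)=\{x\}$.

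Now fix $o\in X$ and put
$$\rho(x):=\Delta(\pi(o,x)),\qquad m_x:=\int_DK_h(x,\cdot)\,d\omega_D(h)\qquad(x\in X).$$
For $g\in C_c(X)$, the function $T_hg(x)$ vanishes unless $h\in\pi(x,\supp g)$. Thus $m_x$ is a Radon measure with full support, and $m_x(g)$ is continuous in $x$. Since $\pi_x=h$ on $\supp K_h(x,\cdot)$, the left side of (T2) equals $m_x((f\circ\pi_x)g)$. Therefore
\begin{equation}\label{t2}
\text{(T2) holds if and only if $m_x=\kappa\,\omega_X$ for some $\kappa>0$ and all $x$.}
\end{equation}

\begin{lemma}\label{flip}
For $x,y\in X$ and $f,g\in C_c(X)$ we have $\Delta(\pi(x,y))=\rho(y)/\rho(x)$ and
\begin{align}
\int_DT_{\bar h}g(x)\,d\omega_D(h)&=\rho(x)\,m_x(g/\rho),\label{flip1}\\
\int_X g(x)\,m_x(f)\,d\omega_X(x)&=\int_X f(x)\rho(x)\,m_x(g/\rho)\,d\omega_X(x).\label{flip2}
\end{align}
\end{lemma}

\begin{proof}
Put $h:=\pi(o,x)$ and $l:=\pi(x,y)$. If $u\in C_c(X)$ is nonnegative with $u(y)>0$, then $T_lu(x)>0$, and hence $T_hT_lu(o)>0$. By \ref{cas}(3), $\supp u$ meets the closed set $\pi_o^{-1}(\supp(\delta_h*\delta_l))$. So this set contains $y$, and \ref{hyp}(2) gives $\rho(y)=\rho(x)\Delta(l)$.

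The left side of \eqref{flip1} is $\int T_hg(x)\Delta(h)^{-1}d\omega_D(h)$, so \eqref{flip1} follows from the first claim. For \eqref{flip2}, integrate \ref{cas}(4) with respect to $\omega_D$ and use \eqref{flip1}.
\end{proof}

\section{The translation properties}

\begin{theorem}\label{trans}
For each CAS the following statements are equivalent:
\begin{enumerate}
\item[{\rm(1)}] {\rm(T1)} holds.
\item[{\rm(2)}] The measure $m_x$ does not depend on $x$.
\item[{\rm(3)}] There is $\kappa>0$ with $m_x=\kappa\rho\,\omega_X$ for all $x\in X$.
\end{enumerate}
In particular, {\rm(T2)} holds if and only if {\rm(T1)} holds and $D$ is unimodular.
\end{theorem}

\begin{proof}
$(2)\Rightarrow(3)$: If $m_x=m$ for all $x$, then \eqref{flip2} reads $\omega_X(g)\,m(f)=\omega_X(\rho f)\,m(g/\rho)$. Now fix a nonzero $g\ge0$.

$(3)\Rightarrow(1)$: Fix $x$. By (3) and Lemma \ref{flip},
$$\omega_X=c\int_D K_l(x,\cdot)\,d\omega_D^-(l)\qquad\text{with}\quad c:=(\kappa\rho(x))^{-1}.$$
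Let $f\in C_c(D)$ and $g\in C_c(X)$, and put $G(l):=T_lg(x)$. Then $G\in C_c(D)$, and \ref{cas}(3), \ref{cas}(4) and \ref{hyp}(1) give
\begin{align*}
\int T_h(f\circ\pi_x)\,g\,d\omega_X&=\int (f\circ\pi_x)\,T_{\bar h}g\,d\omega_X
=c\int f(l)\,G(l*\bar h)\,d\omega_D^-(l)\\
&=c\int f(l*h)\,G(l)\,d\omega_D^-(l)=\int f(\pi(x,y)*h)\,g(y)\,d\omega_X(y).
\end{align*}
Both sides of (T1) are continuous in $y$, so (T1) follows.

$(1)\Rightarrow(2)$: For $f\in C_c(D)$ and $g\in C_c(X)$, (T1) and \ref{cas}(4) yield
$$\int f(\pi(x,y)*h)\,g(y)\,d\omega_X(y)=\int f(\pi(x,y))\,T_{\bar h}g(y)\,d\omega_X(y).$$
We integrate over $h$ with respect to $\omega_D$. By left invariance and \eqref{flip1},
$$\omega_D(f)\,\omega_X(g)=\int f(\pi(x,y))\,\rho(y)\,m_y(g/\rho)\,d\omega_X(y).$$
Divide by $\omega_X(f\circ\pi_x)$ and let $f$ concentrate at $e$. The right side tends to $\rho(x)m_x(g/\rho)$. The left side is $\omega_X(g)$ times a factor which does not depend on $g$. Hence $m_x=a(x)\,\rho\,\omega_X$ for some function $a$, which is necessarily continuous. Now \eqref{flip2} becomes
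$$\omega_X(ag)\,\omega_X(\rho f)=\omega_X(a\rho f)\,\omega_X(g)\qquad(f,g\in C_c(X)),$$
so $a$ is constant.

The last assertion follows from \eqref{t2}, as $\rho$ is constant if and only if $\Delta\equiv1$.
\end{proof}

Thus (T1) and (T2) are equivalent for commutative CAS. In general they are not:

\begin{example}
Let $X=D=G$ be the affine group of the real line. Put $K_h(x,\cdot):=\delta_{xh}$, and let $\omega_X$ be a right Haar measure. This is a CAS with $\pi(x,y)=x^{-1}y$, and (T1) is the associative law. As $G$ is not unimodular, (T2) fails.
\end{example}

\section{Rigidity for parabolic hypergroups}

We next give a condition on $D$ alone which implies (T1).

\begin{definition}
A real function $W\in C_b(D)$ is \emph{superharmonic} if $W(h*l)\le W(h)$ for all $h,l\in D$. We call $D$ \emph{parabolic} if all such functions are constant.
\end{definition}

\begin{theorem}\label{rigid}
Each CAS with a parabolic hypergroup has property {\rm(T1)}.
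\end{theorem}

\begin{proof}
Let $g\in C_c(X)$ be nonnegative, and put $u(x):=m_x(g)$. With $G(l):=T_lg(x)$ we have
$$T_hu(x)=\int T_hT_lg(x)\,d\omega_D(l)=\int G(h*l)\,d\omega_D(l)=u(x).$$
Fix $x$ and let $w:=\min(u,u(x))\in C_b(X)$. Then $T_lw\le w$ for all $l$. Hence $W(h):=T_hw(x)$ satisfies $W(h*l)=T_hT_lw(x)\le W(h)$, and so $W\equiv W(e)=u(x)$.

Since $w\le u(x)$, it follows that $w=u(x)$ on $\supp K_h(x,\cdot)$ for every $h$. These sets cover $X$, so $u\ge u(x)$ everywhere. As $x$ was arbitrary, $u$ is constant. Theorem \ref{trans} completes the proof.
\end{proof}

For the first part of the next result we adapt the classical cutoff proof of the volume test for recurrence; see \cite{Gr} for its history.

\begin{proposition}\label{parab}
\begin{enumerate}
\item[{\rm(1)}] A hypergroup with \eqref{growth} is unimodular and parabolic.
\item[{\rm(2)}] Locally compact groups are parabolic.
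\item[{\rm(3)}] If the finite products of parabolic closed subhypergroups of $D$ have a dense union, then $D$ is parabolic. In particular, finite direct products of parabolic hypergroups are parabolic.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $l\in D$, and let $F$ be a compact symmetric neighborhood of $e$ which contains $l$. Take a nonzero $f\in C_c(D)$ with $0\le f\le1_F$. The function $h\mapsto f(h*l*\dots*l)$, with $n$ factors $l$, is bounded by $1_{F^{n+1}}$. By \ref{hyp}(1) and (2), its integral is $\Delta(\bar l)^n\omega_D(f)$. So \eqref{growth} forces $\Delta(\bar l)\le1$ for all $l$, which means $\Delta\equiv1$.

Now let $W$ be superharmonic. We may assume $W\ge1$. Put $Q(h,\cdot):=\frac12(\delta_h*\delta_l+\delta_h*\delta_{\bar l})$. By \ref{hyp}(1), the measure $N(dh,dk):=\omega_D(dh)\,Q(h,dk)$ is symmetric. For each bounded real Borel function $\psi$ with compact support,
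\begin{align}
\int\psi^2\,\frac{W-QW}{W}\,d\omega_D
&=\frac12\int(W(h)-W(k))\Bigl(\frac{\psi(h)^2}{W(h)}-\frac{\psi(k)^2}{W(k)}\Bigr)dN\notag\\
&\le\frac12\int(\psi(h)-\psi(k))^2\,dN.\label{energy}
\end{align}
The last step is the inequality between the arithmetic and geometric means.

Let $|h|:=\inf\{n\ge1:h\in F^n\}\in\mathbb N\cup\{\infty\}$. For $N$-almost all $(h,k)$ we have $|k|\le|h|+1$ and, by symmetry, $|h|\le|k|+1$. Put $a_j:=4^j/\omega_D(F^{2^{j+1}})$ and $A_J:=a_0+\dots+a_J$. The terms of \eqref{growth} with $2^{j+1}\le n<2^{j+2}$ add up to at most $8a_j$, so $A_J\to\infty$. Define $\chi$ by $\chi(1):=1$,
$$\chi(n)-\chi(n+1):=2^{-j}a_j/A_J\qquad(2^j\le n<2^{j+1},\ 0\le j\le J),$$
and $\chi(n):=0$ for $2^{J+1}\le n\le\infty$. For $\psi(h):=\chi(|h|)$, the right side of \eqref{energy} is at most
$$\sum_{j=0}^J4^{-j}a_j^2A_J^{-2}\,\omega_D(F^{2^{j+1}})=1/A_J.$$
As $\psi=1$ on $F$ and $W-QW\ge0$, the limit $J\to\infty$ shows that $QW=W$ almost everywhere on $F$. By continuity, $W(l)+W(\bar l)=2W(e)$. Both summands are at most $W(e)$, so $W(l)=W(e)$.

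(2) For $h,k$ in a group, the choice $l=h^{-1}k$ gives $W(k)\le W(h)$.

(3) Let $W$ be superharmonic, and let $E$ be the closed set of all $l$ with $W(h*l)=W(h)$ for all $h$. For each $h$, the function $l\mapsto W(h*l)$ is superharmonic on every closed subhypergroup. So $E$ contains the parabolic ones. If $l,l'\in E$, then $\int W(h*k)\,d(\delta_l*\delta_{l'})(k)=W(h)$, which forces $\supp(\delta_l*\delta_{l'})\subset E$. Hence $E=D$, and $W\equiv W(e)$.
\end{proof}

\begin{corollary}\label{strong}
Each CAS with a unimodular parabolic hypergroup is strong. This applies to all CAS with \eqref{growth}, and in particular to all compact CAS. If such a CAS is discrete, then it comes from an association scheme.
\end{corollary}

\begin{proof}
Combine \ref{trans}, \ref{rigid} and \ref{parab}. The last statement then follows from \cite[Theorem 5.4]{V}, by which discrete unimodular CAS with (T2) come from association schemes.
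\end{proof}

\section{Positive definite functions and dual convolutions}

In this section the CAS is arbitrary unless stated otherwise. As in \cite{V2}, \cite{V}, positivity will come from pointwise products of positive definite kernels on $X$. For related results on Fourier algebras of hypergroups see \cite{Mu}.

Let $\langle\cdot,\cdot\rangle_X$ be the scalar product of $L^2(X,\omega_X)$. For $g\in C_c(X)$ and $f\in C(D)$ put
$$\phi_g(h):=\langle T_hg,g\rangle_X,\qquad B_f(g):=\int_Df\,\phi_g\,d\sigma.$$
Here $\phi_g$ is continuous with support in $\pi(\supp g\times\supp g)$. By Lemma \ref{flip},
\begin{equation}\label{form}
B_f(g)=\iint f(\pi(x,y))\,\overline{g(x)}\,g(y)\,\sqrt{\rho(x)/\rho(y)}\;dm_x(y)\,d\omega_X(x).
\end{equation}

\begin{definition}
We consider three cones in $C(D)$, all closed under locally uniform limits:
\begin{enumerate}
\item[(1)] $\cP_X$ consists of all $f$ for which $f\circ\pi$ is a positive definite kernel on $X$.
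\item[(2)] $\cP_T$ consists of all $f$ with $B_f(g)\ge0$ for all $g\in C_c(X)$.
\item[(3)] $\cP_\lambda$ is the closure of the set of positive definite functions in $C_c(D)$.
\end{enumerate}
\end{definition}

The next two lemmas extend \cite[6.5--6.8]{V} to the noncommutative case.

\begin{lemma}\label{down}
Each $f\in\cP_T$ is positive definite on $D$.
\end{lemma}

\begin{proof}
Let $\nu\in M_b(D)$ have compact support, and let $\overline\nu$ be its complex conjugate. Then $\phi_{T_\nu g}(h)=\iint\phi_g(\bar a*h*b)\,d\overline\nu(a)\,d\nu(b)$. Hence, by \eqref{shift},
\begin{equation}\label{conj}
B_f(T_\nu g)=\int\phi_g(h)\iint\frac{f(a*h*\bar b)}{\sqrt{\Delta(a)\Delta(b)}}\,d\overline\nu(a)\,d\nu(b)\,d\sigma(h).
\end{equation}
Take $\nu=\sum_j\overline{c_j}\sqrt{\Delta(h_j)}\,\delta_{h_j}$, and let $g$ concentrate at a point of $X$. Then $\phi_g$ concentrates at $e$. Dividing \eqref{conj} by $\sigma(\phi_g)$, we obtain $\sum_{i,j}c_i\overline{c_j}f(h_i*\bar h_j)\ge0$ in the limit.
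\end{proof}

\begin{lemma}\label{up}
$\cP_\lambda\subset\cP_T$.
\end{lemma}

\begin{proof}
For $\xi\in L^2(D,\omega_D)$ put $f_\xi(h):=\langle\lambda(h)\xi,\xi\rangle$. First let $\xi\in C_c(D)$. We use $\xi(\bar h*l)=\xi^-(\bar l*h)$, formula \eqref{shift} with $a=l$, $b=e$, and $\sigma^-=\sigma$. This gives
$$B_{f_\xi}(g)=\iint\phi_g(l*\bar k)\,\overline{\xi(l)}\,\xi(k)\,d\sigma(k)\,d\sigma(l)=\Bigl\|\int\xi(k)\,T_{\bar k}g\,d\sigma(k)\Bigr\|_X^2\ge0.$$
By uniform approximation, $f_\xi\in\cP_T$ for all $\xi\in L^2(D,\omega_D)$.

It remains to write each positive definite $f\in C_c(D)$ as some $f_\xi$. We follow Godement's argument for groups. The kernel $f(\bar l*k)$ is positive definite, and the integrals of its modulus over $k$ and over $l$ are at most $\|f\|_1$ and $\|f^-\|_1$. So it defines a bounded operator $R\ge0$ on $L^2(D,\omega_D)$. By \ref{hyp}(1), for $\xi,\zeta\in C_c(D)$,
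$$\langle R\lambda(h)\xi,\zeta\rangle=\iint f(\bar l*h*k)\,\xi(k)\overline{\zeta(l)}\,d\omega_D(k)\,d\omega_D(l)=\langle R\xi,\lambda(\bar h)\zeta\rangle.$$
Hence $R$ and $R^{1/2}$ commute with $\lambda(h)$. Let $e_n$ concentrate at $e$ with $\omega_D(e_n)=1$. Then
$$\langle\lambda(h)R^{1/2}e_n,R^{1/2}e_m\rangle\longrightarrow f(h)\qquad(n,m\to\infty).$$
The case $h=e$ shows that $R^{1/2}e_n$ is a Cauchy sequence. Its limit $\xi$ satisfies $f=f_\xi$.
\end{proof}

\begin{theorem}\label{prod}
For each CAS, the cones $\cP_X$, $\cP_T$ and $\cP_\lambda$ are stable under pointwise multiplication by functions in $\cP_X$.

If {\rm(T1)} holds, then $\cP_\lambda\subset\cP_T=\cP_X$. In particular, $\cP_\lambda$ is then closed under pointwise products.
\end{theorem}

\begin{proof}
Let $f\in\cP_X$. An orthonormal basis of the reproducing kernel Hilbert space of $f\circ\pi$ provides countably many $u_n\in C(X)$ with
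$$f(\pi(x,y))=\sum_n\overline{u_n(x)}\,u_n(y),\qquad\sum_n|u_n(x)|^2=f(e).$$
This gives the claim for $\cP_X$. For $f'\in\cP_T$, formula \eqref{form} and dominated convergence give $B_{ff'}(g)=\sum_nB_{f'}(u_ng)\ge0$, so $ff'\in\cP_T$. If $f'\in C_c(D)$ is positive definite, then so is $ff'\in C_c(D)$, by this fact and Lemmas \ref{up} and \ref{down}. Passing to limits, we get the claim for $\cP_\lambda$.

Under (T1), Theorem \ref{trans} turns \eqref{form} into
$$B_f(g)=\kappa\iint f(\pi(x,y))\,\overline{(\sqrt\rho\,g)(x)}\,(\sqrt\rho\,g)(y)\,d\omega_X(y)\,d\omega_X(x).$$
As $f\circ\pi$ is continuous and $\omega_X$ has full support, this shows $\cP_T=\cP_X$.
\end{proof}

In the commutative case we put $P_T:=\hat D\cap\cP_T$ and $P:=\hat D\cap\cP_X$. These sets are closed, and ${\bf1}\in P$. Moreover $S\subset P_T$ by \ref{hyp}(3) and Lemma \ref{up}.

\begin{theorem}\label{dual}
Let $(X,D,K)$ be any commutative CAS. For probability measures $\mu$ on $P$ and $\nu$ on $P_T$ there is a unique probability measure $\mu\hat*\nu$ on $P_T$ with $(\mu\hat*\nu)^\vee=\check\mu\,\check\nu$. If $\nu$ lives on $S$, then so does $\mu\hat*\nu$.

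If {\rm(T1)} holds, then $P=P_T$. In this case $(M_b(P),\hat*)$ is a commutative Banach algebra with identity $\delta_{\bf1}$, and $M_b(S)$ is an ideal in it.
\end{theorem}

\begin{proof}
We have $\check\mu\in\cP_X$ and $\check\nu\in\cP_T$. So $f:=\check\mu\check\nu$ belongs to $\cP_T$, and it is bounded with $f(e)=1$. By Lemma \ref{down} and \ref{hyp}(3), $f=\check\eta$ for a unique probability measure $\eta$ on $\hat D$.

To locate its support, fix $g\in C_c(X)$. The function $\alpha\mapsto B_\alpha(g)$ is bounded and continuous on $\hat D$, and it is real because $\phi_g^-=\overline{\phi_g}$. For $\xi\in C_c(D)$ let $\hat\xi(\alpha):=\omega_D(\xi\overline\alpha)$. Formula \eqref{conj} gives $B_\alpha(T_{\xi\omega_D}g)=|\hat\xi(\alpha)|^2B_\alpha(g)$. Hence
$$\int_{\hat D}|\hat\xi(\alpha)|^2B_\alpha(g)\,d\eta(\alpha)=B_f(T_{\xi\omega_D}g)\ge0.$$
The functions $\hat\xi$ are dense in $C_0(\hat D)$ by the Stone--Weierstrass theorem. Therefore $B_\alpha(g)\ge0$ for all $\alpha\in\supp\eta$. As $g$ was arbitrary, $\supp\eta\subset P_T$.

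If $\nu$ lives on $S$, then $\check\nu\in\cP_\lambda$. Hence $f\in\cP_\lambda$ by Theorem \ref{prod}, and $\supp\eta\subset S$ by \ref{hyp}(3). The last assertions follow from Theorem \ref{prod}, bilinear extension, and the injectivity of $\mu\mapsto\check\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Each of the three hypotheses implies (T1), by Theorem \ref{trans} and Corollary \ref{strong}. Now apply Theorem \ref{dual} to point measures.
\end{proof}

\begin{remark}
For Gelfand pairs, $P$ is the set of positive definite spherical functions, and the convolution on $P$ is classical. The set $P$ can be much larger than $S$. For a homogeneous tree of valency at least three it is all of $\hat D$, while ${\bf1}\notin S$. On the other hand, dual product formulas can fail outside of $P$ even for strong CAS. See \cite[Theorem 10.2]{V} for both facts.
\end{remark}

We now complete \cite[Theorem 6.11]{V}. For finite schemes, the inequality below is Neumaier's absolute bound \cite{Ne}.

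\begin{theorem}
Let $(X,D,K)$ be a compact commutative CAS with $\omega_D(D)=1$. Then the numbers $n_\alpha:=\|\alpha\|_2^{-2}$, $\alpha\in\hat D$, are positive integers, and
$$\sum_{\gamma\in\supp(\delta_\alpha\hat*\delta_\beta)}n_\gamma\le n_\alpha n_\beta\qquad(\alpha,\beta\in\hat D).$$
In particular, $(\hat D,\hat*)$ is a discrete hypergroup.
\end{theorem}

\begin{proof}
Here $\hat D=S$ is discrete, and the characters are orthogonal in $L^2(D,\omega_D)$. The CAS is strong, so we may assume $m_x=\omega_X$. Then $R_f:=T_{f\omega_D}$ is the integral operator on $L^2(X,\omega_X)$ with kernel $f\circ\pi$, and its Hilbert--Schmidt norm is $\|f\|_2$.

From $\delta_h*(\beta\omega_D)=\overline{\beta(h)}\,\beta\omega_D$ we get $R_\alpha R_\beta=\omega_D(\alpha\overline\beta)R_\beta$. Also $R_\alpha^*=R_\alpha$. So the $E_\alpha:=n_\alpha R_\alpha$ are mutually orthogonal projections. The rank of $E_\alpha$ is the square of its Hilbert--Schmidt norm, which is $n_\alpha$.

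A pointwise product of kernels of ranks $n_\alpha$ and $n_\beta$ has rank at most $n_\alpha n_\beta$. Since
$$R_{\alpha\beta}=\sum_\gamma(\delta_\alpha\hat*\delta_\beta)(\{\gamma\})\,n_\gamma^{-1}E_\gamma,$$
the inequality follows. Thus all supports are finite. The other hypergroup axioms hold by \cite[Theorem 6.11]{V}.
\end{proof}

\section{A counterexample of cubic growth}

We prove Theorem \ref{main}(2) with schemes from \cite[Section 10]{V}. We first recall how a strong commutative CAS is deformed; see \cite[8.4 and 8.8]{V}. Let $\alpha_0=\alpha_0^-$ be a positive multiplicative function on $D$, and put $\phi_0:=\alpha_0\circ\pi_o$. Then the operators
\begin{equation}\label{deform}
\tilde T_hg:=\frac{T_h(\phi_0g)}{\alpha_0(h)\,\phi_0}
\end{equation}
define a commutative CAS with the same projection and the adjoint measure $\phi_0^2\omega_X$. Its hypergroup has the Haar measure $\alpha_0^2\omega_D$. Its multiplicative functions are the quotients $\alpha/\alpha_0$ with $\alpha$ multiplicative on $D$, and the support of its Plancherel measure is $\{\alpha/\alpha_0:\alpha\in S\}$; see \cite{V1}.

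Fix integers $b>a\ge2$. Let $\Gamma(a,b)$ be the tree-like graph in which $a$ complete graphs with $b$ vertices meet at each vertex. Its distance relations form a strong symmetric CAS with $D=\mathbb N_0$. With $q:=(a-1)(b-1)$, the valencies are $\omega_n=\frac a{a-1}q^n$ for $n\ge1$. The distance matrices satisfy
\begin{align*}
A_1^2&=A_2+(b-2)A_1+a(b-1)A_0,\\
A_1A_n&=A_{n+1}+(b-2)A_n+qA_{n-1}\qquad(n\ge2).
\end{align*}
Write $A_1=b-2+2\sqrt q\,x$ and $A_n=q^{n/2}p_n(x)$ with polynomials $p_n$. The recurrence is then equivalent to
\begin{equation}\label{gen}
G_z(x):=\sum_{n\ge0}p_n(x)z^n=\frac{(1-tz)(1+sz)}{1-2xz+z^2},\qquad t:=\frac1{\sqrt q},\quad s:=\sqrt{\frac{b-1}{a-1}}.
\end{equation}
Note that $0<t<1<s$. The multiplicative functions on $D$ are $n\mapsto q^{n/2}p_n(x)/\omega_n$ with $x\in\mathbb C$. By \cite[10.1]{V}, $S$ corresponds to
$$I:=[-1,1]\cup\{-(s+s^{-1})/2\}.$$
From \eqref{gen} we read off, for $n\ge1$,
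\begin{equation}\label{ends}
p_n(1)=c_+n+c_0,\qquad p_n(-1)=(-1)^n(c_-n+c_0),
\end{equation}
where
$$c_+:=(1-t)(1+s)>0,\qquad c_-:=(1+t)(1-s)<0,\qquad c_0:=1+st.$$
We deform by the positive function $\alpha_0$ which belongs to $x=1$, and put $\alpha_x(n):=p_n(x)/p_n(1)$. The result is a generalized association scheme in the sense of \cite{V2}.

\begin{theorem}
The deformed hypergroup has cubic growth. Its dual is $\{\alpha_x:x\in I\}$ and coincides with the support of its Plancherel measure. The square of the character $\alpha_{-1}$ is not positive definite.
\end{theorem}

\begin{proof}
The Haar weights are $q^np_n(1)^2/\omega_n=\frac{a-1}a(c_+n+c_0)^2$ for $n\ge1$. As $\{0,\dots,k\}^n=\{0,\dots,kn\}$, the growth is cubic.

The support of the Plancherel measure is $\{\alpha_x:x\in I\}$. Conversely, let $\alpha_x$ be a character. Then $x$ is real and $p_n(x)=O(n)$, so \eqref{gen} has no pole in $|z|<1$. If $|x|>1$, then the denominator has a zero in this disc, and it must be the zero $-1/s$ of the numerator. Hence $x\in I$.

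Suppose that $f:=\alpha_{-1}^2$ is positive definite. Then $f=\int_I\alpha_x\,d\mu(x)$ for a probability measure $\mu$. Since $|p_n(x)|\le p_n(1)$ on $I$, we may sum under the integral and obtain
\begin{equation}\label{abel}
\sum_{n\ge0}f(n)\,p_n(1)\,z^n=\int_IG_z(x)\,d\mu(x)\qquad(0<z<1).
\end{equation}
By \eqref{ends}, $f(n)\to\tau:=(c_-/c_+)^2$. Divide \eqref{abel} by $G_z(1)$ and let $z\uparrow1$. The left side tends to $\tau$, because $p_n(1)>0$ and $\sum p_n(1)=\infty$. On the right side,
$$\frac{G_z(x)}{G_z(1)}=\frac{(1-z)^2}{1-2xz+z^2}$$
lies in $]0,1]$ for $x\in I$ and tends to $0$ for $x\ne1$. Therefore $\mu(\{1\})=\tau$. As $G_z>0$ on $I$, \eqref{abel} now implies
$$\sum_{n\ge0}(f(n)-\tau)\,p_n(1)\,z^n=\int_{I\setminus\{1\}}G_z\,d\mu\ge0\qquad(0<z<1).$$
However,
$$(f(n)-\tau)\,p_n(1)=\frac{(c_-n+c_0)^2-\tau(c_+n+c_0)^2}{c_+n+c_0}\longrightarrow\frac{2c_0(c_--\tau c_+)}{c_+}<0.$$
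So the series tends to $-\infty$ as $z\uparrow1$, a contradiction.
\end{proof}

\section{Connected examples which do not come from groups}

The schemes of Section 6 still share their projection with a strong CAS. Problem 4 of \cite{V} asks whether this is true for every CAS, and we now show that it is not. We start from the known fact that the radial hypergroup of the hyperbolic space $\mathbb H^3$ is a deformation of that of $\R^3$; see \cite[9.7(2)]{V}, and \cite{DW} for a related transfer on compact groups. After taking a product with $\R^m$, the deformed hypergroup can be averaged over rotations which are not isometries of the space.

Let $m\ge1$, $n:=m+3$, and $X:=\mathbb H^3\times\R^m$ with its Riemannian distance $d$. We split points and tangent vectors as $x=(x',x'')$ and $v=(v',v'')$. Put $\alpha_0(r):=r/\sinh r$ and $\phi_0(x'):=\alpha_0(d(o',x'))$ for a fixed $o'\in\mathbb H^3$. For $r\in D:=[0,\infty[$ define
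\begin{equation}\label{kernel}
T_rg(x):=\int g(\exp_xrv)\,\frac{\phi_0(\exp_{x'}rv')}{\alpha_0(r|v'|)\,\phi_0(x')}\,dv,
\end{equation}
where $dv$ is the uniform distribution on the unit sphere of the tangent space at $x$.

\begin{theorem}
\begin{enumerate}
\item[{\rm(1)}] The operators \eqref{kernel} define a symmetric CAS with projection $\pi=d$. Its hypergroup is the Bessel--Kingman hypergroup of the $O(n)$-orbits in $\R^n$.
\item[{\rm(2)}] No CAS on $X,D$ with projection $d$ has property {\rm(T1)} or {\rm(T2)}.
\end{enumerate}
In particular, this CAS has connected spaces $X,D$, and it is neither of the form $X=G/H$, $D=G//H$ with $H$ compact, nor a deformation of such a scheme.
\end{theorem}

\begin{proof}
(1) By the hyperbolic law of cosines, the spherical means $M_r$ on $\mathbb H^3$ satisfy
$$M_rM_s=\frac1{2\sinh r\sinh s}\int_{|r-s|}^{r+s}M_t\,\sinh t\,dt\qquad(r,s>0).$$
So $\alpha_0$ is multiplicative. The Markov operators $\tilde M_r$ given by \eqref{deform} are symmetric for $\phi_0^2\,\mathrm{vol}$, and
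$$\tilde M_r\tilde M_s=\frac1{2rs}\int_{|r-s|}^{r+s}\tilde M_t\;t\,dt.$$
This is the product rule of the spherical means on $\R^3$. Let $M'_r$ be the spherical means on $\R^m$, and put $L_v:=\tilde M_{|v'|}\otimes M'_{|v''|}$ for $v\in\R^3\times\R^m$. With the normalized Haar measure of $H:=O(3)\times O(m)$ we thus have
$$L_vL_w=\int_HL_{v+kw}\,dk\qquad(v,w\in\R^n).$$

Let $u_r$ be the uniform distribution on the sphere of radius $r$ in $\R^n$. Then \eqref{kernel} says that $T_r=\int L_v\,du_r(v)$. The measure $u_s$ is $H$-invariant, and $u_r*u_s=\int u_t\,d(\delta_r*\delta_s)(t)$ by the definition of the Bessel--Kingman convolution. Hence
$$T_rT_s=\int L_v\,d(u_r*u_s)(v)=\int_DT_t\,d(\delta_r*\delta_s)(t).$$
This is \ref{cas}(3). Each $T_r$ is a Markov operator and is symmetric for $\omega_X:=\phi_0(x')^2\,\mathrm{vol}$, as this holds for all $L_v$. Finally, $\exp_x$ is a diffeomorphism, and the density in \eqref{kernel} is continuous and positive. So $K_r(x,\cdot)$ has the geodesic sphere of radius $r$ as its support, and \ref{cas}(1) and (2) follow.

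(2) Consider such a CAS, with operators $T'_r$ and measures $\omega'_X,\omega'_D$. Since $d$ is symmetric, its hypergroup is symmetric and hence commutative. By Theorem \ref{trans} the CAS is strong. After a normalization, \eqref{t2} gives for closed balls $B(y,\varepsilon)$ and $F\in C(X)$ that
\begin{equation}\label{ball}
\int_{B(y,\varepsilon)}F\,d\omega'_X=\int_{[0,\varepsilon]}T'_rF(y)\,d\omega'_D(r).
\end{equation}
For $F=1$ we see that the $\omega'_X$-measure of a ball is positive, finite and independent of its center. The Riemannian volume has the same property. Two such measures on a separable metric space are proportional \cite[Theorem 3.4]{Ma}.

Now fix $x$ and take $F:=d(x,\cdot)^2$. By (T1), which extends to $C(D)$ by truncation, the right side of \eqref{ball} depends on $y$ only through $d(x,y)$. So the same is true of the Riemannian mean of $F$ over $B(y,\varepsilon)$. With the Laplace--Beltrami operator $\mathcal L$, this mean equals
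$$F(y)+\frac{\varepsilon^2}{2(n+2)}\,\mathcal LF(y)+o(\varepsilon^2).$$
Hence $\mathcal LF$ is constant on each sphere around $x$. But $\mathcal LF(y)=2+2m+4r\coth r$ with $r=d(x',y')$, and $r$ takes all values in $[0,R]$ on the sphere of radius $R$. This is a contradiction.

For the last statement, note that a group $G$ with symmetric $G//H$ is unimodular. The scheme on $G/H$ is then strong by \cite[Proposition 5.2]{V}, and deformations do not change the projection.
\end{proof}

\begin{remark}
Known results on harmonic manifolds also give strong examples for Problem 5. Let $X$ be a nonsymmetric Damek--Ricci space \cite{DR}. By \cite{ADY} (see also \cite{BKN}), the push forward of the volume under $d(x,\cdot)$ is the Haar measure of a Jacobi hypergroup on $[0,\infty[$, and
$$\int_Xf(d(x,z))\,g(d(z,y))\,d\mathrm{vol}(z)=(f*g)(d(x,y))\qquad(f,g\in C_c([0,\infty[)).$$
For the normalized surface measures $K_r(x,\cdot)$ on the spheres, (T2) is the coarea formula. So the operators $T_{f\omega_D}$ are symmetric and multiply according to $f*g$. Letting $f,g$ concentrate at points gives \ref{cas}(3) and (4), and we obtain a strong CAS. If its projection came from a group, then $X$ would be two-point homogeneous and hence symmetric \cite{Sz}.
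\end{remark}

\section{Open problems}

The following two questions are not answered by our results.
\begin{enumerate}
\item[(1)] Is each discrete CAS a generalized association scheme? This is Problem 3 of \cite{V}. Corollary \ref{strong} gives a positive answer for unimodular parabolic hypergroups. We do not know a discrete analog of the construction in Section 7.
\item[(2)] Does the condition $\omega_D(F^n)=o(n^3)$ for all compact $F$ imply (T2)? Theorem \ref{main} decides the question for each integer degree of growth, but not in the range between \eqref{growth} and cubic growth.
\end{enumerate}

\end{document}
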